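\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{algorithm}{Algorithm}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}

\newcommand{\ALG}{\textsf{ALG}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title{Simultaneously Approximating All Norms\\ in Correlation Clustering with a Maximal Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Davies, Moseley, and Newman on correlation clustering in unweighted complete graphs: in time $O(n^\omega)$, a combinatorial algorithm can find \emph{one} clustering that is $O(1)$-approximate for \emph{every} $\ell_p$-norm of the disagreement vector. Our algorithm sets aside a maximal matching of pairs of vertices whose neighborhoods are neither very similar nor very different. Among the other vertices, similarity is an equivalence relation, and each class either becomes a cluster or is broken into singletons. The analysis takes about two pages, involves no fractional solution or rounding, and relies on no earlier result about clustering. It gives the ratio 15 for all monotone symmetric norms at once, where the best previous ratio was 63.3. We also show that every optimal clustering for the $\ell_1$-norm is 4-approximate for all these norms.
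\end{abstract}

\section{Introduction}

Correlation clustering asks for a partition of a set of objects that respects, as far as possible, a verdict of ``similar'' or ``dissimilar'' on each pair. An instance is a complete graph $G=(V,E)$ on $n$ vertices in which every edge is positive $(+)$ or negative $(-)$. A \emph{clustering} $\mathcal{C}$ is a partition of $V$ into any number of clusters. Its \emph{disagreements} are the positive edges between clusters and the negative edges within clusters. The \emph{disagreement vector} $y_{\mathcal{C}}$ records, for each vertex $u$, the number $y_{\mathcal{C}}(u)$ of disagreements at $u$.

Each norm of this vector gives an objective. The $\ell_1$-norm measures the total error, the $\ell_\infty$-norm measures the error at the worst-off vertex, and the other $\ell_p$-norms lie in between. These objectives can conflict. For example, if the positive edges form a star, then a single cluster is within a constant factor of optimal for $\ell_\infty$, but is off by a factor $\Omega(n)$ for $\ell_1$.

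Davies, Moseley, and Newman \cite{DMN24} discovered that every instance nevertheless has a clustering that is $O(1)$-approximate for all $\ell_p$-norms together, and that one can be found quickly. Their ratio is 6348. Cao, Li, and Ye \cite{CLY25} gave the simplest proof we know of, which covers all monotone symmetric norms and has ratio 63.3. Both proofs construct a fractional clustering, bound its cost, and then appeal to the rounding analysis of Kalhan, Makarychev, and Zhou \cite{KMZ19}. This suggests the following question.

\begin{center}
\emph{Can a clustering that is good for all norms be read off \textbf{directly} from the neighborhoods,\\ and be analyzed from first principles?}
\end{center}

\subsection{Results}

We show that it can. A norm on $\mathbb{R}^V$ is \emph{symmetric} if it is invariant under permuting coordinates, and \emph{monotone} if $0 \le g \le h$ coordinatewise implies $\norm{g} \le \norm{h}$. Every $\ell_p$-norm has both properties. We write $O(n^\omega)$ for the time needed to multiply two $n \times n$ matrices.

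\begin{theorem}\label{thm:main}
There is a deterministic combinatorial algorithm that, given an instance of unweighted, complete correlation clustering on $n$ vertices, runs in time $O(n^\omega)$ and outputs one clustering that is a $15$-approximation for every monotone symmetric norm of the disagreement vector. In particular, it is a $15$-approximation for the $\ell_p$-norm for all $p \in \mathbb{R}_{\ge 1} \cup \{\infty\}$.
\end{theorem}

This contains Theorem 1 of \cite{DMN24}. We also recover their corollary for sparse graphs, with a factor of $\log n$ removed from the run-time.

\begin{corollary}\label{cor:sparse}
If the positive edges are given by adjacency lists and every positive degree is at most $\Delta$, then the clustering of Theorem \ref{thm:main} can be computed in time $O(n\Delta^2)$.
\end{corollary}

In their conclusion, Davies, Moseley, and Newman ask for a simpler proof of existence alone, with no demand for an algorithm. Section \ref{sec:warmup} gives one that is shorter still: any clustering that minimizes the $\ell_1$-norm is a 4-approximation for all monotone symmetric norms.

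\subsection{Related work}

Bansal, Blum, and Chawla \cite{BBC04} defined the problem and gave a constant approximation for the $\ell_1$-norm. Puleo and Milenkovic \cite{PM16} began the study of other norms. For a fixed $\ell_p$-norm, rounding a convex relaxation gives a constant ratio \cite{PM16,CGS17,KMZ19}. The all-norms objective comes from the work of Azar et al.\ \cite{AERW04} on load balancing. For correlation clustering it has also been studied online \cite{DMN26}.

In technique, we are closest to the combinatorial algorithms for the $\ell_\infty$-norm. The first is due to Davies, Moseley, and Newman \cite{DMN23}. Heidrich, Irmai, and Andres \cite{HIA24} obtained the ratio 4, and Cao, Roche, and Su \cite{CRS25} the ratio 3. The last two papers exploit a dichotomy. A vertex whose degree is at most a constant times the optimal value can afford to be a singleton, and among the other vertices, neighborhood similarity determines the clusters. This needs one threshold that bounds the cost of every vertex, which is particular to $\ell_\infty$. Our matching takes the place of that threshold.

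For the $\ell_1$-norm, the strategy of recovering near-cliques and leaving the other vertices as singletons appears in \cite{BBC04}, and Cohen-Addad et al.\ \cite{CLM21} carry it out by comparing neighborhoods. Deleting both ends of a maximal matching is the textbook 2-approximation for vertex cover. Veldt \cite{Veldt22} applies that idea to $\ell_1$ correlation clustering, matching edges rather than vertices.

\section{Preliminaries}

After fixing notation, we describe the two earlier proofs for comparison and then present our algorithm.

\subsection{Notation}

Every vertex is given a positive self-loop, which is never a disagreement. Let $N_u^+$ be the set of positive neighbors of $u$, so $u \in N_u^+$, and let $\Delta_u = |N_u^+|$. For $u,v \in V$, put
\[ I_{uv} = |N_u^+ \cap N_v^+| \qquad\text{and}\qquad M_{uv} = \max\{\Delta_u,\Delta_v\}. \]
We write $X \oplus Y$ for the symmetric difference of two sets, and recall that $|X \oplus Y|$ obeys the triangle inequality.

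Throughout, $\mathcal{C}$ is an \emph{arbitrary} clustering against which we compare. Its cluster containing $u$ is $C(u)$, and its disagreement vector is $y$. Thus
\[ y(u) = |N_u^+ \oplus C(u)|. \]
For $g \in \mathbb{R}^V$, a bar denotes averaging over the clusters of $\mathcal{C}$:
\[ \bar g(u) = \frac{1}{|C(u)|} \sum_{v \in C(u)} g(v). \]
We will use the following standard fact.

\begin{fact}\label{fact:avg}
Take any partition of $V$, and replace each entry of $g \in \mathbb{R}^V$ by the average of $g$ over the part containing it. This does not increase any symmetric norm.
\end{fact}

\begin{proof}
The new vector is the mean of the vectors $g \circ \sigma$, where $\sigma$ ranges over the permutations of $V$ that map each part to itself. Each of these has norm $\norm{g}$, and norms are convex.
\end{proof}

\subsection{Summary of work by Davies, Moseley, and Newman}

Given a $[0,1]$-valued semi-metric on $V$, the rounding algorithm of \cite{KMZ19} finds a clustering in which each vertex pays at most 5 times its fractional cost. The proof in \cite{DMN24} starts from the \emph{correlation metric} $1 - I_{uv}/|N_u^+ \cup N_v^+|$ and raises some distances to 1 according to two rules. Separate charging arguments, each with nested cases, bound the fractional cost of the positive and the negative edges. The adjusted distances obey the triangle inequality only approximately, so the proof finishes with an extension of the rounding analysis from \cite{DMN23}.

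\subsection{Summary of work by Cao, Li, and Ye}

The proof in \cite{CLY25} first reduces monotone symmetric norms to top-$k$ norms, which sum the $k$ largest entries. It deletes the positive edges whose ends have dissimilar neighborhoods. It then defines a metric by counting common neighbors in the remaining graph and normalizing by $M_{uv}$, a normalization we borrow. This metric is shown to be 12.66-approximate for each top-$k$ norm, and the rounding theorem of \cite{KMZ19} loses another factor of 5. The same paper gives randomized near-linear-time and parallel algorithms, including a constant-round one with ratio $359+\epsilon$ that builds on \cite{CLM21}. We do not reprove those results.

\subsection{Technical overview}

One would like to put $u$ and $v$ together exactly when their neighborhoods are similar. The obstacle is that similarity is not transitive. However, two steps of strong similarity still imply weak similarity. So transitivity can only fail at a pair that is weakly, but not strongly, similar.

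\begin{definition}\label{def:pairs}
A pair $u,v \in V$ is \emph{close} if $I_{uv} > \frac23 M_{uv}$, \emph{far} if $I_{uv} \le \frac13 M_{uv}$, and \emph{ambiguous} otherwise.
\end{definition}

An ambiguous pair is expensive in every clustering. Its two vertices have too many common neighbors to be separated cheaply, and too few to be joined cheaply. Between them they already pay a constant fraction of their degrees, so we can afford to make both singletons. We do this along a matching, so that no vertex is charged twice.

\begin{algorithm}\label{alg:main}
On input $G$, form a clustering as follows.
\begin{enumerate}
\item Choose any maximal matching of ambiguous pairs. Make each matched vertex a singleton.
\item For each unmatched vertex $u$, let its \emph{class} $Q(u)$ be the set of unmatched vertices close to $u$. (The classes partition the unmatched vertices, by Lemma \ref{lem:trans}.)
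\item Make a class $Q$ a cluster if $|N_v^+ \oplus Q| \le 2\Delta_v$ for all $v \in Q$. Otherwise, break $Q$ into singletons.
\end{enumerate}
\end{algorithm}

Step 3 guards against classes that are much larger than the degrees of their members, such as the large side of a very unbalanced complete bipartite graph.

The analysis works one vertex at a time. No vertex $u$ pays more than $2\Delta_u$, and this is good enough if $u$ is matched or if $y(u) > |C(u)|/2$. For every other vertex, we show that the difference between $Q(u)$ and $C(u)$ is bounded by \emph{averages} of entries of $y$. Norms enter only in the last line, through Fact \ref{fact:avg}.

\section{A Warm-up: Existence}\label{sec:warmup}

The use of averages is easiest to see when run-time is ignored. Nothing in Section \ref{sec:proof} depends on this section.

\begin{theorem}\label{thm:exist}
A clustering $\mathcal{A}$ with the fewest disagreements is a $4$-approximation for every monotone symmetric norm.
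\end{theorem}

\begin{proof}
Fix $u \in V$ and let $C = C(u)$. We test the optimality of $\mathcal{A}$ against two changes.

The first is the exchange used in the local search of Cohen-Addad et al.\ \cite{CLP24}: pull the vertices of $C$ out of their clusters and make $C$ a cluster. Edges that touch $C$ now behave as in $\mathcal{C}$, and other edges are unaffected. So $\mathcal{A}$ has no more disagreements touching $C$ than $\mathcal{C}$ has. As each has at most two ends in $C$,
\begin{equation}\label{eq:exchange}
\sum_{v \in C} y_{\mathcal{A}}(v) \le 2 \sum_{v \in C} y(v).
\end{equation}

The second is to move $u$ into the cluster $A(v)$ of $\mathcal{A}$ that contains a given $v \in C$. Only edges at $u$ are affected, so the number of disagreements at $u$ cannot drop. Since $u \in N_u^+$, this gives
\begin{align*}
y_{\mathcal{A}}(u) \le |N_u^+ \oplus A(v)| &\le |N_u^+ \oplus C| + |C \oplus N_v^+| + |N_v^+ \oplus A(v)| \\
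&= y(u) + y(v) + y_{\mathcal{A}}(v).
\end{align*}
Averaging over $v \in C$ and using (\ref{eq:exchange}) yields $y_{\mathcal{A}}(u) \le y(u) + 3\bar y(u)$. By Fact \ref{fact:avg}, $\norm{y_{\mathcal{A}}} \le 4\norm{y}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\ALG(u)$ be the number of disagreements at $u$ in the output of Algorithm \ref{alg:main}. Subsection \ref{sec:classes} proves two properties of the classes, Subsection \ref{sec:cost} bounds $\ALG(u)$, and Subsection \ref{sec:final} deduces the theorem and its corollary.

We start by recording what a pair of vertices must pay in $\mathcal{C}$. These bounds slightly sharpen ones used for the $\ell_\infty$-norm in \cite{DMN23} and \cite[Lemma 1]{HIA24}.

\begin{proposition}\label{prop:pair}
Let $u,v \in V$ and $C = C(u)$.
\begin{enumerate}
\item[(a)] If $v \in C$, then $y(u)+y(v) \ge |N_u^+ \cup N_v^+ \cup C| - I_{uv}$.
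\item[(b)] If $v \notin C$, then $y(u)+y(v) \ge I_{uv} + |C \setminus N_u^+|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A vertex that lies in some but not all of $N_u^+$, $N_v^+$, $C$ belongs to $N_u^+ \oplus C$ or to $N_v^+ \oplus C$. At most $I_{uv}$ vertices lie in all three.

(b) No vertex lies in both $C$ and $C(v)$, so $I_{uv} \le |N_u^+ \setminus C| + |N_v^+ \setminus C(v)|$. Add $|C \setminus N_u^+|$ to both sides.
\end{proof}

\subsection{Properties of the classes}\label{sec:classes}

Because the matching is maximal, \emph{any two unmatched vertices are either close or far}.

\begin{lemma}[Transitivity]\label{lem:trans}
Closeness is an equivalence relation on the unmatched vertices.
\end{lemma}

\begin{proof}
It is clearly reflexive and symmetric. Let $u,v,w$ be unmatched, with $v$ close to both $u$ and $w$, and say $\Delta_u \ge \Delta_w$. Inclusion--exclusion inside $N_v^+$ gives
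\[ I_{uw} \ge I_{uv} + I_{vw} - \Delta_v > \tfrac23 M_{uv} + \tfrac23 \Delta_v - \Delta_v \ge \tfrac13 M_{uv} \ge \tfrac13 M_{uw}. \]
So $u$ and $w$ are not far, and hence they are close.
\end{proof}

Thus Algorithm \ref{alg:main} outputs a partition of $V$. Next we check that Step 3 makes no vertex worse off.

\begin{lemma}\label{lem:step3}
If $u$ is unmatched, then $\ALG(u) \le \min\{\,2\Delta_u,\ |N_u^+ \oplus Q(u)|\,\}$.
\end{lemma}

\begin{proof}
Let $Q = Q(u)$. If $Q$ is kept, then $\ALG(u) = |N_u^+ \oplus Q| \le 2\Delta_u$. Otherwise $\ALG(u) < \Delta_u$, and some $v \in Q$ has $|N_v^+ \oplus Q| > 2\Delta_v$. Since $\Delta_v \ge I_{uv} > \frac23 \Delta_u$,
\begin{align*}
|N_u^+ \oplus Q| &\ge |N_v^+ \oplus Q| - |N_u^+ \oplus N_v^+| \\
&> 2\Delta_v - (\Delta_u + \Delta_v - 2I_{uv}) \ge 3I_{uv} - \Delta_u > \Delta_u. \qedhere
\end{align*}
\end{proof}

\subsection{Bounding the disagreements at each vertex}\label{sec:cost}

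We let matched vertices split their cost in $\mathcal{C}$ evenly with their partners. That is, define
\[ z(u) = \begin{cases} \frac12\,(y(u)+y(v)) & \text{if $u$ is matched to $v$,} \\ y(u) & \text{if $u$ is unmatched.} \end{cases} \]
The goal of this subsection is the following bound.

\begin{lemma}\label{lem:main}
Every $u \in V$ satisfies $\ALG(u) \le 6z(u) + 6\bar z(u) + 3\bar y(u)$.
\end{lemma}

\begin{proof}
We use Lemmas \ref{lem:matched} and \ref{lem:unmatched}, which are proved just below. Let $C = C(u)$.

\medskip\noindent\textbf{Case 1:} \emph{$u$ is matched.}
Then $u$ is a singleton, so Lemma \ref{lem:matched} gives $\ALG(u) < \Delta_u \le 6z(u)$.

\medskip\noindent\textbf{Case 2:} \emph{$u$ is unmatched and $y(u) > |C|/2$.}
Then $\Delta_u \le |C| + y(u) < 3y(u)$, so Lemma \ref{lem:step3} gives $\ALG(u) \le 2\Delta_u < 6y(u) = 6z(u)$.

\medskip\noindent\textbf{Case 3:} \emph{$u$ is unmatched and $y(u) \le |C|/2$.}
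Lemmas \ref{lem:step3} and \ref{lem:unmatched} give
\[ \ALG(u) \le |N_u^+ \oplus C| + |C \oplus Q(u)| \le z(u) + 6\bar z(u) + 3\bar y(u). \qedhere \]
\end{proof}

\subsubsection{Matched vertices}

\begin{lemma}\label{lem:matched}
If $u$ is matched, then $|N_u^+ \cup C(u)| \le 6z(u)$.
\end{lemma}

\begin{proof}
Let $C = C(u)$, and let $v$ be the partner of $u$, so that $\frac13 M_{uv} < I_{uv} \le \frac23 M_{uv}$. If $v \in C$, then Proposition \ref{prop:pair}(a) gives
\[ 2z(u) \ge |N_u^+ \cup N_v^+ \cup C| - \tfrac23 M_{uv} \ge \tfrac13 |N_u^+ \cup N_v^+ \cup C| \ge \tfrac13 |N_u^+ \cup C|. \]
If $v \notin C$, then Proposition \ref{prop:pair}(b) gives $2z(u) \ge \frac13 \Delta_u + |C \setminus N_u^+| \ge \frac13 |N_u^+ \cup C|$.
\end{proof}

\subsubsection{Unmatched vertices}

The second half of the next proof charges to positive edges leaving $C(u)$ and spreads the charge over that cluster. A charging step of this kind also appears in \cite[Section 4.2]{DMN24}.

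\begin{lemma}\label{lem:unmatched}
Let $u$ be unmatched, with $C = C(u)$ and $Q = Q(u)$. If $y(u) \le |C|/2$, then
\[ |C \setminus Q| \le 6\bar z(u) \qquad\text{and}\qquad |Q \setminus C| \le 3\bar y(u). \]
\end{lemma}

\begin{proof}
First take $v \in C \setminus Q$. We claim that $z(v) \ge |C|/6$. If $v$ is matched, this follows from Lemma \ref{lem:matched}. If $v$ is unmatched, then it is far from $u$, and Proposition \ref{prop:pair}(a) gives
\[ y(u) + y(v) \ge |N_u^+ \cup N_v^+ \cup C| - \tfrac13 M_{uv} \ge \tfrac23 |N_u^+ \cup N_v^+ \cup C| \ge \tfrac23 |C|. \]
Hence $z(v) = y(v) \ge \frac23|C| - \frac12|C| = |C|/6$, as claimed. Summing over $v \in C \setminus Q$,
\[ \boxed{|C \setminus Q| \le \frac{6}{|C|} \sum_{v \in C} z(v) = 6\bar z(u).} \]

Now take $v \in Q \setminus C$. Put $a = |N_u^+ \setminus C|$ and $b = |C \setminus N_u^+|$, so that $\Delta_u = |C| + a - b$ and $a + b = y(u) \le |C|/2$. Since $v$ is close to $u$,
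\[ |N_v^+ \cap C| \ge I_{uv} - a \ge \tfrac23(|C| + a - b) - a \ge \tfrac23(|C| - a - b) \ge \tfrac13 |C|. \]
So at least $|Q \setminus C| \cdot |C|/3$ positive edges run between $Q \setminus C$ and $C$. Each is a disagreement of $\mathcal{C}$ at its end in $C$, and therefore
\[ \boxed{|Q \setminus C| \le \frac{3}{|C|} \sum_{w \in C} y(w) = 3\bar y(u).} \qedhere \]
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:sparse}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Run Algorithm \ref{alg:main}, which makes no reference to a norm. Now fix any monotone symmetric norm, and take $\mathcal{C}$ to be optimal for it. The vector $z$ is obtained by averaging $y$ over the partition of $V$ into matched pairs and single unmatched vertices. So Fact \ref{fact:avg} gives $\norm{\bar z} \le \norm{z} \le \norm{y}$ and $\norm{\bar y} \le \norm{y}$. By Lemma \ref{lem:main},
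\[ \norm{\ALG} \le 6\norm{z} + 6\norm{\bar z} + 3\norm{\bar y} \le 15\norm{y}. \]

It remains to bound the run-time. The numbers $I_{uv}$ are the entries of the square of the positive adjacency matrix (with ones on the diagonal), so they take time $O(n^\omega)$ to compute. One greedy pass over the pairs finds a maximal matching, and a second pass finds the classes. These take time $O(n^2)$. Once each unmatched vertex is labeled with its class and the class sizes are known, the quantity $|N_v^+ \oplus Q| = \Delta_v + |Q| - 2|N_v^+ \cap Q|$ in Step 3 takes time $O(\Delta_v)$ for each $v$. The total is $O(n^\omega)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sparse}]
A pair with $I_{uv} = 0$ is far, so the two passes may skip it. For each $u$, enumerate the $O(\Delta^2)$ positive walks of length two from $u$ and tally their endpoints in an array, clearing the used entries afterwards. This lists all pairs with $I_{uv} > 0$, together with the values $I_{uv}$, in time $O(n\Delta^2)$. Steps 1 and 2 are passes over this list, and Step 3 takes time $O(n\Delta)$.
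\end{proof}

\section{Conclusion}

We have proved the all-norms theorem for correlation clustering by a direct comparison with an arbitrary clustering. After a maximal matching of ambiguous pairs is removed, the candidate clusters are equivalence classes. The cost of each vertex is then bounded by averages of costs in the other clustering, and averaging increases no symmetric norm.

The best possible simultaneous ratio is still unknown. It is at most 4 by Theorem \ref{thm:exist}, and the star shows that it is at least 2. Indeed, a clustering of the $n$-vertex star that is $O(1)$-approximate for $\ell_1$ puts only $O(\sqrt n)$ leaves with the center. The center then has $n - O(\sqrt n)$ disagreements, whereas grouping it with $\lfloor n/2 \rfloor$ leaves and isolating the rest gives $\ell_\infty$-cost at most $n/2$. It would be interesting to close this gap, and to learn how far below 15 an efficient algorithm can go.

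\end{document}
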